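\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Cl}{\mathcal C}
\newcommand{\Pa}{\mathcal P}
\newcommand{\St}{\mathcal S}
\newcommand{\Oc}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\XX}{\mathbb X}
\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\ii}{\mathbf i}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
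\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The spectrum of linkage disequilibrium in the Moran model with recombination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Moran model with recombination on a chromosome of large scaled length $R$, and determine the limiting spectrum of the random matrix formed by the linkage disequilibria between all pairs of sites. No diffusion limit is taken, and the initial disequilibria are arbitrary. The variance is carried by the order of $M=R/(2\log R)$ principal components. For dense sites, their eigenvalues follow a universal and explicit law, whose moments are generated by Lambert's function.

We also prove that the genetic relationship matrix of a sample of size $\gamma M$ has the free log-normal spectrum, which is not a Marchenko--Pastur law for any effective number of markers. This yields the exact asymptotic accuracy of genomic prediction, which is strictly below the value given by the customary formula. The proofs extend the partitioning approach of \citet{EPB} to products of disequilibria in which sites occur repeatedly.
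\end{abstract}

\noindent\textbf{Keywords:} Moran model with recombination, linkage disequilibria, partitioning process, random matrices, effective number of segments, genomic prediction

\smallskip
\noindent MSC 2020 Subject classification: 92D10, 60B20, 60J28.

\section{Introduction}

In a finite population, resampling keeps creating correlations between the sites of a chromosome, and recombination keeps destroying them. We study the outcome in the \emph{Moran model with recombination}. A population consists of $N$ haploid individuals, each a sequence of $n$ sites with two possible alleles. An individual that dies is replaced by a mosaic of two randomly chosen parents, and sites may mutate. The covariance between the alleles at sites $i$ and $j$, taken across the population, is the \emph{linkage disequilibrium} (LDE) $D_{ij}$. After the sites are standardised, for instance to unit variance, the LDEs form a random $n\times n$ matrix $C$. We write $R$ for the scaled length of the chromosome. In diploid terms, $R$ is $4N_e$ times the map length, where $N_e$ is the effective population size.

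Two bodies of work deal with this matrix. Mathematical population genetics describes a \emph{fixed number} of its entries. For two sites at a large scaled distance $g$, the squared correlation is about $1/g$ \citep{HR,OK,Sved}. Further moments for two or a few sites were studied by \citet{Hill}, \citet{SS} and \citet{Mano}, and the regime of strong recombination by \citet{BS}, \citet{JFS} and \citet{Alberti}. Building on \citet{BWK}, \citet{EPB} proved that the Moran model is dual to a partitioning process, and derived closed equations for the expected LDEs of all orders. As they point out, their marginal approach does not give variances. But the expected LDEs decay to zero, so the disequilibria seen in a population are essentially fluctuations. The partitioning process of a long chromosome was analysed by \citet{DJ} and \citet{LMS}. There, too, each site is followed in one individual only.

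Statistical genetics, in contrast, uses the \emph{whole} matrix, mainly through its eigenvalues. Principal component analysis compares the spectrum of a sample with the law of \citet{MP}, and allows for linkage by fitting an effective number of markers \citep{PPR}. It is known that correlations between markers distort this null law; see the discussion in \citet{Dobriban}. The accuracy of genomic prediction is likewise computed as if the genome consisted of a certain number of independent segments \citep{DVW}. Heuristic arguments have led to several values for this number, among them $R$, $R/2$ and, in \citet{Goddard}, $R/(2\log R)$; see \citet{BR} for a comparison. The eigenvalues themselves have been examined in simulations \citep{Pocrnic}. To our knowledge, their limiting distribution has not been determined in any model with drift and linkage.

Our purpose is to derive this distribution from the Moran model. We describe the results here for dense sites and a population in equilibrium. Put $M=R/(2\log R)$ and let $R\to\infty$.
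\begin{itemize}
\item For $0<\vartheta<\pi$, the number of eigenvalues of $C$ that exceed
\[
\frac{\tr C}{M}\;\frac{\sin\vartheta}{\vartheta}\,\e^{\vartheta\cot\vartheta}
\qquad\text{is asymptotic to}\qquad
M\,\frac{\vartheta}{\pi}\,(1-\vartheta\cot\vartheta).
\]
\item The relationship matrix of a sample of $\gamma M$ individuals has a deterministic limiting spectrum, the free log-normal law with mean $1$ and variance $\gamma$.
\item If such a sample is used to predict an additive trait of heritability $h^2$, the squared accuracy converges to the solution $\eta$ of
\[
-\log(1-\eta)=\gamma h^2\,\frac{1-\eta}{1-h^2\eta}.
\]
The formula for $M$ independent segments has $\eta$ on the left-hand side.
\end{itemize}
So Goddard's number gives the right scale, but a chromosome is not equivalent to any number of independent, equal segments. Theorems~\ref{thm:pop} and~\ref{thm:sample} also cover sparse sites, multiple crossovers, a bounded number of chromosomes, and populations far from equilibrium. They allow $R$ to be of order $N$, as it is for a whole chromosome.

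The proof uses the method of moments. The trace of $C^k$ is a sum of products of LDEs along loops of sites. Such products are indexed by partitions of a set that contains two copies of every site of the loop. We introduce a \emph{level} of these partitions, which recombination cannot increase and a coalescence increases by at most one. This gives a bound valid for all positions of the sites, and shows that to leading order a loop can only be cut in two at its largest gap. The idea that sums over sites are dominated by gaps of widely different orders of magnitude is taken from \citet{DJ} and \citet{LMS}. The passage from the population to a sample uses the classical tree expansion for sample covariance matrices.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:model} defines the model and the matrices. Section~\ref{sec:part} contains the dynamics of products of LDEs and the general bound. In Section~\ref{sec:loops}, we find the leading terms and sum them. The main theorems are stated and proved in Section~\ref{sec:spectrum}, and the three statements above are deduced in Section~\ref{sec:appl}.

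\section{Preliminaries: Partitions, spectra, and generating functions}\label{sec:prelim}

\paragraph{Partitions.}
Let $\PP(V)$ be the set of partitions of a finite set $V$, and $|\A|$ the number of blocks of $\A\in\PP(V)$. We write $\A\preccurlyeq\B$ if $\A$ refines $\B$. The coarsest common refinement is $\A\wedge\B$, and the finest common coarsening is $\A\vee\B$. A partition is \emph{proper} if it has no singleton block, and a \emph{pairing} if all its blocks have two elements.

We always take $V=\{1^-,1^+,\dots,k^-,k^+\}$ for some $k\ge1$. A proper partition then has at most $k$ blocks, with equality only for pairings. Two pairings have names:
\[
\St=\big\{\{j^-,j^+\}:1\le j\le k\big\},\qquad
\Oc_k=\big\{\{j^+,(j+1)^-\}:1\le j\le k\big\},
\]
where $k+1$ is read as $1$. For a pairing $\Pa$, following the pairs of $\Pa$ and $\St$ alternately decomposes $V$ into cycles, namely the blocks of $\Pa\vee\St$. We call them the \emph{loops} of $\Pa$. A loop with $2j$ elements has \emph{length} $j$. It arranges $j$ of the indices $1,\dots,k$ in a cyclic order, up to orientation. In particular, $\Oc_k$ has a single loop.

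\paragraph{Spectra.}
Let $\|\cdot\|_1$ be the trace norm and $\|\cdot\|_2$ the Hilbert--Schmidt norm, and list eigenvalues $\lambda_j(\cdot)$ in decreasing order. For real matrices $Y,\tilde Y$ of the same shape,
\begin{equation}\label{eq:pert}
\sum_j\big|\lambda_j(Y^\top Y)-\lambda_j(\tilde Y^\top\tilde Y)\big|
\le\|Y^\top Y-\tilde Y^\top\tilde Y\|_1
\le\big(\|Y\|_2+\|\tilde Y\|_2\big)\,\|Y-\tilde Y\|_2 .
\end{equation}
The first inequality follows from Lidskii's theorem \citep[Chap.~III.4]{Bhatia}, and the second from the Cauchy--Schwarz inequality.

We use the method of moments in the following form. Suppose that the moments of all orders $0,1,2,\dots$ of a sequence of random measures on $[0,\infty)$ converge in probability to constants that grow at most exponentially. Then these constants are the moments of a unique measure, which has compact support, and the sequence converges to it weakly in probability.

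\paragraph{Generating functions.}
Let $\varphi(z)=\sum_{k\ge1}\varphi_kz^k$ have a positive radius of convergence, and let $\gamma>0$. By the implicit function theorem, the equations
\begin{equation}\label{eq:psi}
\psi(z)=\varphi\big(z\,\e^{\psi(z)}\big),\qquad
\beta(z)=1+\frac1\gamma\,\psi\big(\gamma z\beta(z)\big)
\end{equation}
define power series $\psi(z)=\sum_{k\ge1}\psi_kz^k$ and $\beta(z)=\sum_{k\ge0}\beta_kz^k$ with positive radii of convergence. Their coefficients are polynomials in the $\varphi_k$ and $\gamma$.

\begin{lemma}\label{lem:burgers}
Define polynomials $P_k$ by $P_k(0)=\varphi_k$ and $P_k'=\frac k2\sum_{j=1}^{k-1}P_jP_{k-j}$. Then $P_k(1)=\psi_k$.
\end{lemma}

\begin{proof}
The equation $\Psi=\varphi(z\e^{x\Psi})$ defines a formal series $\Psi(x,z)$ in $z$ whose coefficients are polynomials in $x$. It equals $\varphi$ at $x=0$ and $\psi$ at $x=1$. With $W=z\e^{x\Psi}\varphi'(z\e^{x\Psi})$, differentiation gives $(1-xW)\,\partial_x\Psi=W\Psi$ and $(1-xW)\,z\,\partial_z\Psi=W$. Hence $\partial_x\Psi=\frac z2\,\partial_z(\Psi^2)$, so the coefficients of $\Psi$ are the $P_k$.
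\end{proof}

\section{The model and its matrices}\label{sec:model}

\subsection{The Moran model with recombination}

Let $S=\{1,\dots,n\}$ be the set of sites and $\XX=\{0,1\}^S$ the type space. We measure time in units of $N$ mean lifespans.

\begin{definition}[Moran model]
Each of $N$ individuals dies at rate $N$. It is replaced by the offspring of two parents, which are drawn uniformly and with replacement from the population just before the death. The offspring inherits the sites in a random set $J\subseteq S$ from the first parent and the other sites from the second. The law of $J$ is the \emph{recombination distribution}. In addition, each site of each individual mutates from $0$ to $1$ at rate $\theta_1$ and from $1$ to $0$ at rate $\theta_0$. All these choices are independent.
\end{definition}

Let $X^u(\tau)\in\XX$ be the type of individual $u$ at time $\tau$, and $\omega_\tau=\frac1N\sum_u\delta_{X^u(\tau)}$. The generator is denoted by $\varLambda$. Allele frequencies, LDEs and recombination fractions are
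\[
p_i=\int x_i\dd\omega,\qquad D_{ij}=\int(x_i-p_i)(x_j-p_j)\dd\omega,\qquad
r_{ij}=\Pb[J\text{ separates }i\text{ from }j].
\]

Consider a reproduction event in state $\omega$. Write $p+\xi$ for the type of the offspring and $p+\zeta$ for the type of the dying individual. Then $\xi$ and $\zeta$ are independent and centred, with $\E[\xi_i\xi_j]=(1-r_{ij})D_{ij}$ and $\E[\zeta_i\zeta_j]=D_{ij}$. Such events occur at rate $N^2$. They change $p$ by $(\xi-\zeta)/N$ and $D_{ij}$ by
\begin{equation}\label{eq:pair}
\frac1N(\xi_i\xi_j-\zeta_i\zeta_j)-\frac1{N^2}(\xi_i-\zeta_i)(\xi_j-\zeta_j).
\end{equation}

\paragraph{Long chromosomes.}
We let $N\to\infty$ with $\theta_0,\theta_1\ge0$ fixed. The number of sites $n$, the recombination distribution, the initial population and the time of observation $T$ may depend on $N$. So may a parameter $\varrho>0$, the scaled distance between adjacent sites. Set
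\[
R=n\varrho,\qquad L=R\min(T,1),\qquad M=\frac{R}{2\log L},\qquad
\kappa_N=\frac Mn=\frac{\varrho}{2\log L}.
\]
We make four assumptions, on recombination, time, density and frequencies.

\begin{itemize}
\item[(R)] There is a constant $K$ with $Nr_{ij}\ge\varrho|i-j|/K$ for all $i,j$. The set $S$ is divided into at most $K$ intervals, called \emph{chromosomes}. We have $Nr_{ij}/(\varrho|i-j|)\to1$ along every sequence of pairs $i\ne j$ on a common chromosome with $|i-j|/n\to0$.
\item[(T)] $L\to\infty$, and either (i) $\inf T>0$ and the initial population is arbitrary, or (ii) $T\to0$ and the initial population consists of $N$ independent draws from a product measure on $\XX$.
\item[(D)] $\kappa_N\to\kappa\in[0,\infty)$.
\item[(F)] There are a probability measure $\nu$ on $[0,1]$ and integers $b=b_N\ge1$, with $\log(1+\varrho b\min(T,1))=o(\log L)$, such that $\E[\Delta(f,p(T))]\to0$ for every continuous $f$. Here
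\[
\Delta(f,q)=\frac1n\sum_{i=0}^{n-b}\Big|\frac1b\sum_{j=1}^bf(q_{i+j})-\int f\dd\nu\Big|,\qquad q\in[0,1]^S .
\]
\end{itemize}
These assumptions imply, for large $N$,
\begin{equation}\label{eq:orders}
M\to\infty,\quad n\to\infty,\quad R\le2KN,\quad M=o(N),\quad\varrho=O(\log L),\quad b=o(n).
\end{equation}

\begin{example}
Take the single-crossover model of \citet{EPB}, with a crossover probability $\varrho/N$ between adjacent sites and $(n-1)\varrho\le N$. Then $Nr_{ij}=\varrho|i-j|$, so (R) holds. It also holds for independent crossovers with probability $\varrho/N$ each, on a bounded number of freely recombining chromosomes, if $R=O(N)$.
\end{example}

We call the sites \emph{dense} if $\kappa=0$. This includes every case with bounded $\varrho$. Assumption (F) says that the distribution of allele frequencies is the same all along the chromosome. It puts no restriction on the LDEs, and it holds in the standard situations. To state this, let
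\[
\mathcal L=p(1-p)\,\partial_p^2+\big(\theta_1(1-p)-\theta_0p\big)\,\partial_p
\]
be the generator of the Wright--Fisher diffusion.

\begin{proposition}\label{prop:F}
Under \textup{(R)}, \textup{(T)} and \textup{(D)}, assumption \textup{(F)} holds in each of the following cases.
\begin{itemize}
\item[\textup{(A)}] $\theta_0,\theta_1>0$ and the population is stationary. Then $\nu$ is the $\mathrm{Beta}(\theta_1,\theta_0)$ law.
\item[\textup{(B)}] $T\to T_\infty<\infty$ and $\max_i\E|p_i(0)-p_*|\to0$ for a constant $p_*$. Then $\nu$ is the law at time $T_\infty$ of the Wright--Fisher diffusion started at $p_*$.
\end{itemize}
\end{proposition}

\begin{proof}
Take any sequence of pairs with $\varrho|i-j|\to\infty$. Mutation changes $D_{ij}$ by $O(1/N)$ at rate $O(N)$, so \eqref{eq:pair} gives $\varLambda D_{ij}^2=-2Nr_{ij}D_{ij}^2+O(1)$. Hence $\E[D_{ij}^2]\to0$ in case (A), and $\int_0^T\E[D_{ij}^2]\dd\tau\to0$ in case (B). For a polynomial $f$, Taylor expansion gives
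\[
\varLambda f(p_i,p_j)=(\mathcal L_1+\mathcal L_2)f(p_i,p_j)+O\big(|D_{ij}|+1/N\big),
\]
where $\mathcal L_1$ and $\mathcal L_2$ act on the two variables. The mixed moments up to any given degree thus satisfy, with an error that tends to zero, the finite linear system for two independent diffusions. In case (A), the stationary system is triangular and has a unique solution. In case (B), we have a linear ODE whose error term tends to zero in $L^1[0,T]$. In both cases, the law of $(p_i(T),p_j(T))$ converges to $\nu\otimes\nu$.

Now take $b=\lceil(1+1/\varrho)\log L\rceil$. Then $\varrho b=O(\log^2L)$, while $b\to\infty$ and $\varrho b\to\infty$. All but a vanishing fraction of the pairs in a window of $b$ sites have $\varrho|i-j|\ge\sqrt{\varrho b}$. So the window averages converge to $\int f\dd\nu$ in $L^2$, uniformly in the position of the window.
\end{proof}

\subsection{The LDE matrix and the relationship matrix}

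In practice, a site is weighted according to its allele frequency. Fix a bounded measurable function $a\colon[0,1]\to[0,\infty)$ that is continuous $\nu$-almost everywhere, with $a(0)=a(1)=0$ and $\int a\dd\nu=1$. Let $w(p)=\sqrt{a(p)/(p(1-p))}$ on $(0,1)$, and $w(0)=w(1)=0$.

\begin{definition}
The \emph{LDE matrix} is $C_{ij}=w(p_i)\,w(p_j)\,D_{ij}$, evaluated at time $T$. Let $\hat X^1,\dots,\hat X^s$ be the types of $s$ individuals drawn without replacement at time $T$, and let $\hat p$ be their mean. The \emph{relationship matrix} of this sample is
\[
G_{uu'}=\frac1n\sum_{i\in S}w(\hat p_i)^2\,(\hat X^u_i-\hat p_i)(\hat X^{u'}_i-\hat p_i),\qquad1\le u,u'\le s .
\]
\end{definition}

We have $C_{ii}=a(p_i)$, so $\tr C/n\to1$ in probability by (F). Up to a constant factor, $a(p)=p(1-p)$ gives the covariance matrix. The indicator function of $[\eps,1-\eps]$ gives the correlation matrix of the sites with minor allele frequency at least $\eps$. In equilibrium, we may also take the indicator function of $(0,1)$, which gives the correlation matrix of all polymorphic sites.

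\section{The partitioning of repeated sites}\label{sec:part}

In this section and the next, there is no mutation. We run the model up to a time $t\le1$, in one of two situations.
\begin{itemize}
\item[(a)] Case (i) of (T) holds, $t$ is fixed, and $\omega_0$ is any deterministic state. We put $q=p(0)$.
\item[(b)] Case (ii) of (T) holds and $t=T$. We let $q$ be the vector of allele frequencies of the product measure.
\end{itemize}
In both situations, $Rt/L$ is bounded away from $0$ and $\infty$. The integer $k$ is fixed. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $N\to\infty$. They are uniform in the sites concerned and in the initial condition, but may depend on $t$ in situation (a). The letter $c$ stands for constants that do not depend on $t$ either.

A \emph{word} is a tuple $\ii=(i_1,\dots,i_k)\in S^k$, with repetitions allowed. We regard $j^-,j^+\in V$ as two \emph{copies} of the site $i_j$, and write $i(v)$ for the site of the copy $v$. For $A\subseteq V$ and $\A\in\PP(V)$, define
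\[
D_A=\int\prod_{v\in A}\big(x_{i(v)}-p_{i(v)}\big)\dd\omega,\qquad
D_\A=\prod_{A\in\A}D_A,\qquad F_\A(\tau)=\E[D_\A(\omega_\tau)].
\]
Then $|D_\A|\le1$, and $D_\A=0$ unless $\A$ is proper. The basic example is
\[
D_{\Oc_k}=D_{i_1i_2}D_{i_2i_3}\cdots D_{i_ki_1}.
\]

\paragraph{Levels.}
Let $y_1<\dots<y_m$ be the distinct sites in the word. Join two of them if some block of $\A$ contains copies of both, and let $\comp(\A)$ be the number of connected components of the resulting graph. The \emph{level} of $\A$ is
\[
\lev(\A)=\comp(\A)+k-|\A| .
\]
Splitting a block in two adds one block and at most one component. Merging two blocks removes one block and adds no component. This proves the following.

\begin{fact}\label{fact:level}
Refinement does not increase the level. Merging two blocks increases it by at most one, and does not increase it if the blocks lie in different components. A proper partition has $\comp(\A)\le\lev(\A)$, with equality only if it is a pairing.
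\end{fact}

\paragraph{The generator.}
Write $A\cap J$ for $\{v\in A:i(v)\in J\}$, and $A\setminus J$ for the rest of $A$. Let $\varGamma$ be the generator of the pure splitting process on $\PP(V)$: each block $A$ draws a set $J$ at rate $N$, and is replaced by $A\cap J$ and $A\setminus J$ if both are nonempty. This is the partitioning process of \citet{EPB} without coalescence, applied to copies of sites. We write $\varGamma_\A=-\varGamma_{\A\A}$ for the total splitting rate. It lies between the maximum and the sum of the numbers $Nr_{i(v)i(v')}$, taken over all pairs $\{v,v'\}$ within blocks of $\A$. Finally, let $D^*_A$ be the average of $D_{A\cap J}D_{A\setminus J}$ over $J$.

\begin{lemma}\label{lem:gen}
There are matrices $Q^{(j)}$, $2\le j\le4k$, with entries bounded in terms of $k$ alone, such that
\begin{equation}\label{eq:gen}
\varLambda D_\A=\sum_{\B\in\PP(V)}(\varGamma+Q)_{\A\B}\,D_\B,\qquad Q=\sum_{j\ge2}N^{2-j}Q^{(j)},
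\end{equation}
and $Q^{(j)}_{\A\B}=0$ unless $\lev(\B)\le\lev(\A)+j-1$. If $\A$ is a pairing, then
\begin{equation}\label{eq:Q2}
\sum_\B Q^{(2)}_{\A\B}D_\B=c_\A D_\A+\sum_{\{A,B\}\subseteq\A}\big(D_{A\cup B}+D^*_{A\cup B}\big)\,D_{\A\setminus\{A,B\}},
\end{equation}
where the sum is over unordered pairs of distinct blocks, and $c_\A$ is a number bounded in terms of $k$.
\end{lemma}

\begin{proof}
Write $\xi_B=\prod_{v\in B}\xi_{i(v)}$, and likewise for other vectors. A reproduction event turns $x-p$ into $x-p+(\zeta-\xi)/N$. It therefore turns $D_A$ into
\[
\sum_{B\subseteq A}N^{-|A\setminus B|}\,(\zeta-\xi)_{A\setminus B}\,\Big(D_B+\frac{\xi_B-\zeta_B}{N}\Big).
\]
Multiply over $A\in\A$ and expand in powers of $1/N$. Then take expectations, using $\E[\xi_B\zeta_{B'}]=D_B^*D_{B'}$, and multiply by the rate $N^2$.

Since $\xi$ and $\zeta$ are centred, the terms of first order give $N\sum_{A\in\A}(D_A^*-D_A)D_{\A\setminus\{A\}}$. This is the contribution of $\varGamma$. In a term of order $j\ge2$, all but at most $j$ blocks contribute their factor $D_A$. The copies in the remaining blocks are distributed among factors $D$, $\xi$ and $\zeta$, each copy being used once. Up to sign, the expectation of such a term is thus an average of functions $D_\B$, where $\B$ arises from $\A$ by merging at most $j$ blocks into one and then refining. This defines $Q^{(j)}$, and Fact~\ref{fact:level} bounds the level of $\B$.

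For a pairing, we read off the second order from \eqref{eq:pair}. Let $r_A$ be the recombination fraction of the pair $A$. A single block contributes $-(2-r_A)D_A$. Two blocks contribute
\[
\E[(\xi_A-\zeta_A)(\xi_B-\zeta_B)]=D^*_{A\cup B}+D_{A\cup B}-(2-r_A-r_B)D_AD_B .
\]
Multiplying by the factors of the other blocks gives \eqref{eq:Q2}.
\end{proof}

In particular, the vector $F=(F_\A)$ solves the closed system $F'=(\varGamma+Q)F$.

\paragraph{A bound for all words.}
The \emph{gaps} of a word are the intervals between consecutive sites $y_j,y_{j+1}$, with scaled lengths $\varrho(y_{j+1}-y_j)$. Rank them by length, breaking ties from left to right, and denote the ranked lengths by $g_1\ge\dots\ge g_{m-1}$. For $\ell\le m$, the $\ell-1$ largest gaps cut the sites into $\ell$ groups, the \emph{$\ell$-clusters}. Let $\Cl_\ell$ be the corresponding partition of $V$. Put
\[
\varPi_\ell=\prod_{j=\ell}^{m-1}\min\Big(t,\frac1{g_j}\Big),
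\]
so that $\varPi_\ell=1$ for $\ell\ge m$. By \eqref{eq:orders}, we have $g_j\le2KN$ and $Nt\to\infty$. Hence
\begin{equation}\label{eq:PiN}
\varPi_{\ell+1}/N=O(\varPi_\ell)\qquad\text{for all }\ell\ge1.
\end{equation}

\begin{proposition}\label{prop:bound}
Let $\ell\ge1$ and $0<\eps<1$. If $\lev(\A)\le\ell$, then $F_\A=O(\varPi_\ell)$ on $[\eps t,t]$. In situation \textup{(b)}, this holds on $[0,t]$.
\end{proposition}

\begin{proof}
We use downward induction on $\ell$. The claim is trivial for $\ell\ge m$, so let $\ell<m$. Let $\mathbf F$ be the vector of the $F_\A$ with $\A$ proper and of level at most $\ell$, and let $\varGamma^\circ$ and $Q^\circ$ be the corresponding submatrices. We use the maximum norm. By Lemma~\ref{lem:gen}, the induction hypothesis and \eqref{eq:PiN},
\begin{equation}\label{eq:sub}
\mathbf F'=(\varGamma^\circ+Q^\circ)\,\mathbf F+\sum_{j\ge2}O\big(N^{2-j}\varPi_{\ell+j-1}\big)
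=(\varGamma^\circ+Q^\circ)\,\mathbf F+O(\varPi_{\ell+1})
\end{equation}
on $[\tau_0,t]$. Here $\tau_0=\eps t/2$ in situation (a), and $\tau_0=0$ in situation (b).

A proper partition of level at most $\ell$ has at most $\ell$ components. So one of its blocks meets two $(\ell+1)$-clusters, and (R) gives $\varGamma_\A\ge g_\ell/K$. The splitting process does not increase the level, and it produces a singleton after at most $k$ jumps. Therefore $\|\e^{\tau\varGamma^\circ}\|$ is at most the probability that a sum of $k$ independent exponential variables of rate $g_\ell/K$ exceeds $\tau$. This probability is at most $2^k\e^{-\tau g_\ell/(2K)}$. As $Q^\circ$ is bounded, Gronwall's inequality gives $\|\e^{\tau(\varGamma^\circ+Q^\circ)}\|\le c\,\e^{-\tau g_\ell/(2K)}$ for $\tau\le1$. Variation of constants in \eqref{eq:sub} now yields
\begin{equation}\label{eq:duhamel}
\|\mathbf F(\tau)\|\le c\,\e^{-(\tau-\tau_0)g_\ell/(2K)}\,\|\mathbf F(\tau_0)\|+O\big(\min(t,1/g_\ell)\,\varPi_{\ell+1}\big).
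\end{equation}
The last term is $O(\varPi_\ell)$. In situation (a), and for $\tau\ge\eps t$, the first term is at most $c\,\e^{-\eps tg_\ell/(4K)}$. Since $t$ is fixed, this is $O(\min(t,1/g_\ell)^m)$, and hence $O(\varPi_\ell)$.

In situation (b), it suffices by \eqref{eq:PiN} and \eqref{eq:duhamel} to show that $F_\A(0)=O(N^{\ell-m})$. Put $\bar X^u=X^u(0)-q$, so that $X^u(0)-p(0)=\bar X^u-\frac1N\sum_{u'}\bar X^{u'}$. Then $D_\A(\omega_0)$ is a signed sum of boundedly many products
\[
\prod_{B\in\B}\Big(\frac1N\sum_{u=1}^N\bar X^u_B\Big),\qquad\B\preccurlyeq\A .
\]
Expand such a product, and merge the blocks of $\B$ that are assigned to the same individual. A coarsening $\B'$ with $|\B|-j$ blocks receives total weight at most $N^{-j}$. The variables $\bar X^u_i$ are independent and centred, so the expectation of the corresponding terms vanishes unless $\B'\wedge\Cl_m$ is proper. In that case, Fact~\ref{fact:level} gives
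\[
m=\comp(\B'\wedge\Cl_m)\le\lev(\B'\wedge\Cl_m)\le\lev(\B)+j\le\ell+j .
\]
Thus $j\ge m-\ell$, as required.
\end{proof}

\section{Loops and their sums}\label{sec:loops}

\paragraph{Separated words.}
Put $g_0=R$ and $g_m=1/t$. For $1\le\ell\le m$, call a word \emph{$\ell$-separated} if each $\ell$-cluster lies on a single chromosome and
\[
g_{j-1}\ge g_j\log L\qquad\text{for }\ell\le j\le m .
\]
Suppose that this holds with $\ell<m$. Then the word is also $(\ell+1)$-separated, and
\begin{equation}\label{eq:sep}
\varPi_{\ell+1}=g_\ell\,\varPi_\ell,\qquad g_\ell\,t\ge\log L,\qquad g_\ell\le R/\log L=o(N).
\end{equation}
By (R), we then have $Nr_{ij}=(1+o(1))\,\varrho|i-j|$ for all sites $i,j$ in a common $\ell$-cluster.

For $\lev(\A)\le\ell\le m$, we define a number $\chi_\ell(\A)\in\{0,1\}$, which depends only on $\Pa=\A\wedge\Cl_\ell$. If $\Pa$ is not proper, set $\chi_\ell(\A)=0$. If it is proper, then $\ell\le\comp(\Pa)\le\lev(\Pa)\le\ell$. By Fact~\ref{fact:level}, therefore,
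\begin{equation}\label{eq:meet}
\text{if $\A\wedge\Cl_\ell$ is proper, it is a pairing whose components are the $\ell$-clusters.}
\end{equation}
In that case, set $\chi_\ell(\A)=1$ if $\ell=m$. If $\ell<m$, consider the pairs of $\Pa$ that cross the gap of rank $\ell$. Their number is positive by \eqref{eq:meet}. It is even, because every site has an even number of copies. If there are more than two, set $\chi_\ell(\A)=0$. If there are exactly two, form $\Pa'$ by pairing their two left ends with each other and their two right ends with each other. Then $\lev(\Pa')\le\ell+1$, and we set $\chi_\ell(\A)=\chi_{\ell+1}(\Pa')$.

\begin{proposition}\label{prop:lead}
For $\ell$-separated words and $\lev(\A)\le\ell$,
\[
\Big|\frac{F_\A(t)}{\varPi_\ell}-\chi_\ell(\A)\,H\Big|\le ct+o(1),\qquad\text{where }H=\prod_{j=1}^kq_{i_j}(1-q_{i_j}).
\]
\end{proposition}

\begin{proof}
For a function $f$ and a bounded quantity $x$, write $f\simeq x$ if $\sup_{[\eps t,t]}|f-x|\le ct+o(1)$ for every $\eps\in(0,1)$, with $c$ independent of $\eps$. We prove that $f_\A:=F_\A/\varPi_\ell$ satisfies $f_\A\simeq\chi_\ell(\A)H$. By Proposition~\ref{prop:bound}, $f_\A=O(1)$ on each interval $[\eps t,t]$. Variation of constants from time $\eps t/2$ therefore shows:
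\begin{equation}\label{eq:relax}
\text{if }f_\A'=\varGamma_\A\,(f^*-f_\A),\quad\varGamma_\A\,t\to\infty\quad\text{and}\quad f^*\simeq x,\qquad\text{then }f_\A\simeq x .
\end{equation}
We use downward induction on $\ell$ and, for fixed $\ell$, downward induction on $|\A|$. If $\A$ is not proper, then $f_\A=0=\chi_\ell(\A)$. For proper $\A$, there are three cases.

\emph{Case 1: some block meets two $\ell$-clusters.} Then $\ell\ge2$ and $\varGamma_\A\ge g_{\ell-1}/K$. Hence $g_\ell=o(\varGamma_\A)$ and $\varGamma_\A t\to\infty$. By Proposition~\ref{prop:bound} and \eqref{eq:PiN}, the contribution of $Q$ to $f'_\A$ is $O(\varPi_{\ell+1}/\varPi_\ell)=O(g_\ell)$. The splittings that separate two copies in a common cluster have total rate $O(g_\ell)$, so they also contribute $O(g_\ell)$. Every other splitting leads to a partition $\B$ of level at most $\ell$, with more blocks than $\A$ and with $\B\wedge\Cl_\ell=\A\wedge\Cl_\ell$. For these, $f_\B\simeq\chi_\ell(\A)H$ by induction. So \eqref{eq:relax} applies with $x=\chi_\ell(\A)H$.

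\emph{Case 2: $\A\preccurlyeq\Cl_\ell$ and $\ell=m$.} By \eqref{eq:meet}, $\A$ is a pairing in which each pair consists of copies of one site. Thus $D_\A=\prod_jp_{i_j}(1-p_{i_j})$, and $F_\A(0)=H+o(1)$. No block can split, so $|F_\A'|\le c$ by \eqref{eq:gen}. Hence $f_\A=F_\A\simeq H$.

\emph{Case 3: $\A\preccurlyeq\Cl_\ell$ and $\ell<m$.} By \eqref{eq:meet}, $\A$ is a pairing whose components are the $\ell$-clusters. Let $2d\ge2$ be the number of its pairs that cross the gap of rank $\ell$. All other gaps within clusters have length $o(g_\ell)$, so $\varGamma_\A=(2d+o(1))\,g_\ell$. Every splitting creates singletons, and thus
\[
F_\A'=-\varGamma_\A F_\A+(QF)_\A .
\]
We estimate the parts of $(QF)_\A$ by means of Proposition~\ref{prop:bound}, \eqref{eq:PiN} and \eqref{eq:sep}.
\begin{itemize}
\item The terms with $j\ge3$ in \eqref{eq:gen} are $O(\varPi_{\ell+2}/N)=O(\varPi_{\ell+1}\,g_\ell/N)=o(\varPi_{\ell+1})$.
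\item In \eqref{eq:Q2}, the first term and the terms with $A,B$ in different clusters involve only partitions of level at most $\ell$. They contribute $O(\varPi_\ell)=o(\varPi_{\ell+1})$.
\item If $A,B$ lie in the same cluster, $J$ splits $A\cup B$ with probability $O(g_\ell/N)=o(1)$. So we may replace $D^*_{A\cup B}$ by $D_{A\cup B}$, with an error $o(\varPi_{\ell+1})$.
\end{itemize}
Let $\A^{AB}$ be obtained from $\A$ by merging $A$ and $B$. We have shown that $f_\A'=\varGamma_\A(f^*-f_\A)$ with
\[
f^*=\frac1d\sum_{\{A,B\}}\frac{F_{\A^{AB}}}{\varPi_{\ell+1}}+o(1)\simeq\frac Hd\sum_{\{A,B\}}\chi_{\ell+1}(\A^{AB}).
\]
The sums are over pairs of blocks in a common $\ell$-cluster, and the last step is the induction hypothesis. Any crossing pair other than $A$ and $B$ gives singletons in $\A^{AB}\wedge\Cl_{\ell+1}$. A nonzero term thus requires that $d=1$ and that $A,B$ are the two crossing pairs. In that case, $\A^{AB}\wedge\Cl_{\ell+1}$ is the pairing $\Pa'$ in the definition of $\chi_\ell(\A)$. Hence $f^*\simeq\chi_\ell(\A)H$, and \eqref{eq:relax} completes the proof.
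\end{proof}

\paragraph{The weight of a loop.}
Read a word $\ii$ cyclically, and define $\varPhi(\ii)$ as follows. If $\ii$ is constant, let $\varPhi(\ii)=1$. Otherwise, let $\ii'$ and $\ii''$ be the subwords formed by the letters to the left and to the right of the largest gap, and let
\[
\varPhi(\ii)=\begin{cases}\min(t,1/g_1)\,\varPhi(\ii')\,\varPhi(\ii''),&\text{if the letters of $\ii'$ are cyclically consecutive in $\ii$,}\\0,&\text{otherwise.}\end{cases}
\]
This is invariant under rotation and reversal of the word.

The \emph{pattern} of a word is the ordered partition of $\{1,\dots,k\}$ that records which letters equal $y_1,\dots,y_m$. Its \emph{type} consists of the pattern and the ranking of the gaps. The value of $\varPhi(\ii)$ is either $\varPi_1$ or $0$, and the type decides which. In the first case, we call the type \emph{admissible}.

\begin{example}
For $k\le3$, all types are admissible. For small $t$ and separated sites, Proposition~\ref{prop:lead} thus gives the familiar $\E[D_{i_1i_2}^2]\approx H/g_1$, and also $\E[D_{i_1i_2}D_{i_2i_3}D_{i_3i_1}]\approx H/(g_1g_2)$. If the middle gap is the largest, the word $(y_1,y_3,y_2,y_4)$ is not admissible, because it crosses that gap four times.
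\end{example}

To sum over words, let $Z=\sum_{d=1}^n\min(t,1/(\varrho d))$. Call a random element of $\{1,\dots,n\}$ a \emph{harmonic spacing} if it takes the value $d$ with probability $\min(t,1/(\varrho d))/Z$. Comparison with an integral gives, uniformly in $x>0$ and $d_0\ge0$,
\[
\sum_{1\le d\le d_0}\min(x,1/d)=\log(1+xd_0)+O\big(1+\log(1+x)\big).
\]
Apply this with $x=\varrho t$, which is $O(\log L)$. For a harmonic spacing $d$, we obtain
\begin{equation}\label{eq:harm}
\kappa_NZ\to\frac12,\qquad\frac{\log(\varrho td)}{\log L}\to\mathrm{Unif}[0,1]\ \text{ in distribution},\qquad\Pb[d\le b]\to0 .
\end{equation}
For the rest of this section, $w$ is assumed continuous on $[0,1]$, and we put $\Delta(q)=\sum_{j=1}^k\Delta(a^j,q)$. From now on, $\psi$ and $\beta$ are the series in \eqref{eq:psi} for
\begin{equation}\label{eq:phi}
\varphi_1=1,\qquad\varphi_j=\kappa^{j-1}\int a^j\dd\nu\quad(j\ge2).
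\end{equation}

\begin{lemma}\label{lem:oneloop}
We have
\[
\Big|\frac{\kappa_N^k}{M}\sum_{\ii\in S^k}\varPhi(\ii)\prod_{j=1}^ka(q_{i_j})-\psi_k\Big|\le c\,\Delta(q)+o(1).
\]
\end{lemma}

\begin{proof}
Fix an admissible type whose pattern has classes of sizes $k_1,\dots,k_m$. Let $y_1$ be uniform on $S$, and let the differences $y_{j+1}-y_j$ be harmonic spacings, all independent. Let $I$ be the indicator of the event that the gaps have the prescribed ranking, and set $a(q_y)=0$ for $y>n$. The words of this type contribute
\begin{equation}\label{eq:type}
\kappa_N^{k-m}\,(\kappa_NZ)^{m-1}\;\E\Big[I\prod_{j=1}^ma(q_{y_j})^{k_j}\Big].
\end{equation}

Add to each $y_j$ an independent variable that is uniform on $\{1,\dots,b\}$. This shifts $y_1$ and each spacing by at most $b$. The probabilities of a harmonic spacing $d$ are nonincreasing, so such a shift changes its law by at most $\Pb[d\le b]$ in total variation. Since $b=o(n)$, the joint law of the $y_j$ changes by $o(1)$. By \eqref{eq:harm}, the ranking is unchanged with probability tending to one. Up to $o(1)$, we may therefore replace each factor $a(q_{y_j})^{k_j}$ in \eqref{eq:type} by its average over the $b$ sites after $y_j$.

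Now $\Pb[y_j=i]\le1/n$ for all $i$, and $\Pb[y_m>n-b]\to0$. So this average differs from $\int a^{k_j}\dd\nu$ by at most $\Delta(q)+o(1)$ in the mean. Moreover, $\E[I]\to1/(m-1)!$ by \eqref{eq:harm}. Up to an error $c\Delta(q)+o(1)$, the contribution \eqref{eq:type} is thus
\[
\frac{1}{2^{m-1}(m-1)!}\prod_{j=1}^m\varphi_{k_j}.
\]

Let $W_{k,m}$ be the sum of $\prod_j\varphi_{k_j}$ over the admissible types with $k$ letters and $m$ classes. Then $W_{k,1}=\varphi_k$. For $m\ge2$, an admissible type is specified by three choices. The first is the cyclic interval occupied by $\ii'$, with $k$ possibilities for each length $j\in\{1,\dots,k-1\}$. The second is a pair of admissible types for $\ii'$ and $\ii''$. The third is an interleaving of their two rankings. Hence
\[
W_{k,m}=k\sum_{j=1}^{k-1}\sum_{m'=1}^{m-1}\binom{m-2}{m'-1}W_{j,m'}\,W_{k-j,m-m'} .
\]
This says that the polynomials $P_k(x)=\sum_mW_{k,m}\,(x/2)^{m-1}/(m-1)!$ satisfy the recursion of Lemma~\ref{lem:burgers}. The sum over all types is therefore $P_k(1)=\psi_k$.
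\end{proof}

\paragraph{Sums for arbitrary partitions.}
For $\A\in\PP(V)$, put $\ell(\A)=|\A\vee\St|+k-|\A|$. This is the level of $\A$ for a word with distinct letters, and an upper bound for the level for every word. For a pairing $\Pa$, it is the number of loops. Let $\psi_\Pa$ be the product, over the loops of $\Pa$, of the coefficients $\psi_j$, where $j$ is the length of the loop.

\begin{proposition}\label{prop:sum}
For a proper partition $\A$ with $\ell=\ell(\A)$, define
\[
\varSigma_N(\A)=\frac{\kappa_N^k}{M^{\ell}}\sum_{\ii\in S^k}F_\A(t)\prod_{j=1}^kw(q_{i_j})^2,\qquad
\varSigma(\A)=\sum_{\substack{\Pa\preccurlyeq\A\text{ a pairing}\\\text{with $\ell$ loops}}}\psi_\Pa .
\]
Then $|\varSigma_N(\A)-\varSigma(\A)|\le c\,(t+\Delta(q))+o(1)$.
\end{proposition}

\begin{proof}
We first discard the words that are not $\ell$-separated. Those with $m<\ell$ distinct sites contribute $O(\kappa_N^kM^{-\ell}n^m)=O(\kappa_N^{k-m}M^{m-\ell})=o(1)$.

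For $m\ge\ell$, fix the pattern, and fix which of the $m-1$ gaps are the $\ell-1$ largest. Choose $y_1$ and these $\ell-1$ spacings uniformly from $\{1,\dots,n\}$, and let the other spacings be harmonic, all independently. The sum of $\kappa_N^kM^{-\ell}\varPi_\ell$ over any set of words with the given data equals the probability of that set, multiplied by
\begin{equation}\label{eq:mass}
\kappa_N^kM^{-\ell}n^\ell Z^{m-\ell}=\kappa_N^{k-m}(\kappa_NZ)^{m-\ell}\le c+o(1).
\end{equation}
With probability tending to one, the uniform gaps have scaled length at least $R/\log L$. By \eqref{eq:harm}, with probability tending to one, the harmonic gaps have scaled lengths between $t^{-1}\log L$ and $R/\log^2L$, and any two of them differ by a factor of at least $\log L$. The clusters then have diameter $o(n)$. Since $\Pb[y_j=i]\le1/n$, they avoid the ends of the chromosomes with probability tending to one. By Proposition~\ref{prop:bound}, the words that are not $\ell$-separated thus contribute $o(1)$.

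By Proposition~\ref{prop:lead} and \eqref{eq:mass}, $\varSigma_N(\A)$ is now within $ct+o(1)$ of
\begin{equation}\label{eq:sepsum}
\frac{\kappa_N^k}{M^\ell}\sum_{\ii\ \ell\text{-separated}}\chi_\ell(\A)\,\varPi_\ell\prod_{j=1}^ka(q_{i_j}).
\end{equation}
If $\chi_\ell(\A)=1$, then $\Pa=\A\wedge\Cl_\ell$ is a pairing. Each of its loops lies within one cluster, so there are at least $\ell$ loops. There are at most $\ell$, because $\ell(\Pa)\le\ell(\A)$. Hence $\Pa\vee\St=\Cl_\ell$. Conversely, let $\Pa\preccurlyeq\A$ be a pairing with $\Pa\vee\St=\Cl_\ell$. Then $\A\wedge\Cl_\ell$ is coarser than $\Pa$, hence proper, and so it equals $\Pa$ by \eqref{eq:meet}.

In this situation, $\chi_\ell(\A)\varPi_\ell$ is the product of $\varPhi$ over the $\ell$ cyclic subwords defined by the loops of $\Pa$. Indeed, the two recursions agree. The gap of rank $\ell$ is the largest gap of one of the loops. Exactly two pairs cross it if and only if the letters of this loop to its left are cyclically consecutive. Passing to $\Pa'$ then closes the two arcs into the loops $\ii'$ and $\ii''$.

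So \eqref{eq:sepsum} is a sum over the pairings $\Pa\preccurlyeq\A$ with $\ell$ loops. For each of them, we sum $\kappa_N^kM^{-\ell}\prod\varPhi\prod_ja(q_{i_j})$ over the $\ell$-separated words with $\Cl_\ell=\Pa\vee\St$. This restriction on the words can be dropped at a cost of $o(1)$. To see this, fix the patterns of the $\ell$ subwords, and bound each factor $\varPhi$ by the product $\varPi_1$ of its subword. The resulting weights have bounded total mass, as in \eqref{eq:mass}. They correspond to placing the subwords independently, each with a uniform left end and harmonic spacings. By \eqref{eq:harm}, the restriction then fails with probability $o(1)$. The unrestricted sum factorises over the loops, and Lemma~\ref{lem:oneloop} evaluates it as $\psi_\Pa$, up to $c\Delta(q)+o(1)$.
\end{proof}

\section{The spectrum}\label{sec:spectrum}

We return to the general model of Section~\ref{sec:model}, with mutation and with any weight function $a$ allowed there. Recall that $\psi$ and $\beta$ are given by \eqref{eq:psi} and \eqref{eq:phi}.

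\begin{theorem}[Spectrum of the population]\label{thm:pop}
Assume \textup{(R)}, \textup{(T)}, \textup{(D)} and \textup{(F)}, and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $(M/n)\,C$. Then
\[
\sigma_N=\frac1M\sum_{j=1}^n\lambda_j\,\delta_{\lambda_j}
\]
converges weakly in probability to a deterministic probability measure $\sigma$ with compact support. It is determined by $\int\lambda^{k-1}\dd\sigma=\psi_k$ for $k\ge1$.
\end{theorem}

\begin{theorem}[Spectrum of a sample]\label{thm:sample}
Assume in addition that $s/M\to\gamma\in(0,\infty)$. Then the empirical distribution of the eigenvalues of $G$ converges weakly in probability to a deterministic probability measure $\mu$ with compact support. It is determined by $\int\lambda^k\dd\mu=\beta_k$ for $k\ge0$. Moreover, for every $x>0$,
\[
G_{11}\to1\quad\text{and}\quad\big((1+xG)^{-1}\big)_{11}\to\int\frac{\mathrm d\mu(\lambda)}{1+x\lambda}\qquad\text{in probability.}
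\]
\end{theorem}

\begin{remark}
The measure $\sigma_N$ describes how the total variance is distributed over the principal components. For dense sites, $\varphi(z)=z$. The limits then depend neither on the mutation rates, nor on the allele frequencies, nor on the weights, nor on the initial LDEs. Time enters only through $M$. In a population founded in linkage equilibrium, $M=R/(2\log(RT))$ decreases until $T$ is of order one, while the shape of the spectrum stays the same.
\end{remark}

Both proofs compare the model with a simpler one. For $0<t\le T$, let $\tilde X^1,\dots,\tilde X^N$ be the types at time $T$ that result from the same reproduction events when all mutations after time $T-t$ are ignored. Let $\tilde\omega$ be their empirical measure and $\tilde p$ their mean. In case (i) of (T), put $q=p(T-t)$. In case (ii), take $t=T$, and let $q$ be as in situation (b). Define two $N\times n$ matrices by
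\[
Y_{ui}=w(p_i(T))\,\big(X^u_i(T)-p_i(T)\big),\qquad\tilde Y_{ui}=w(q_i)\,\big(\tilde X^u_i-\tilde p_i\big).
\]

\begin{lemma}\label{lem:freeze}
Let $w$ be continuous. One can choose $t=t_N\to0$ such that
\begin{itemize}
\item[\textup{(A)}] $\max_{u,i}\E[(Y_{ui}-\tilde Y_{ui})^2]\to0$;
\item[\textup{(B)}] for every $k$ and every proper $\A\in\PP(V)$,
\[
\frac{\kappa_N^k}{M^{\ell(\A)}}\sum_{\ii\in S^k}\E\Big[D_\A(\tilde\omega)\prod_{j=1}^kw(q_{i_j})^2\Big]\to\varSigma(\A).
\]
\end{itemize}
\end{lemma}

\begin{proof}
The entries $X_i^u(T)$ and $\tilde X_i^u$ can differ only if a mutation hits the ancestral line of site $i$ of individual $u$ after time $T-t$. This has probability at most $(\theta_0+\theta_1)t$, which also bounds $\E|p_i(T)-\tilde p_i|$. Without mutation, an allele frequency is a martingale whose variance grows at rate $2\E[p(1-p)]\le\frac12$. Hence $\E[(\tilde p_i-q_i)^2]\le t+1/N$. Since $w$ is bounded and uniformly continuous, (A) holds whenever $t\to0$.

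In case (ii), these estimates and (F) give $\Delta(q)\to0$, and (B) is Proposition~\ref{prop:sum}. In case (i), they give
\[
\lim_{t\to0}\,\limsup_{N\to\infty}\,\E\big[\Delta(p(T-t))\big]=0 .
\]
For fixed $t$, condition on the population at time $T-t$ and apply Proposition~\ref{prop:sum}, which is uniform in the initial state. The two sides of (B) then differ by at most $c\,(t+\E[\Delta(p(T-t))])+o(1)$. There are only countably many pairs $(k,\A)$, so (B) holds for all of them if $t_N\to0$ slowly enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pop}]
Suppose first that $w$ is continuous. We have $C=Y^\top Y/N$, and we put $\tilde C=\tilde Y^\top\tilde Y/N$. Then
\[
\frac1M\tr(\kappa_N\tilde C)^k=\frac{\kappa_N^k}{M}\sum_{\ii\in S^k}D_{\Oc_k}(\tilde\omega)\prod_{j=1}^kw(q_{i_j})^2 .
\]
By Lemma~\ref{lem:freeze}~(B), the expectation tends to $\psi_k$. The square of this expression is the corresponding sum for a pairing with two loops of length $k$, so its expectation tends to $\psi_k^2$. The moments thus converge in $L^2$, which proves the theorem for $\tilde C$.

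By \eqref{eq:pert} and Lemma~\ref{lem:freeze}~(A),
\[
\frac1M\sum_j\big|\lambda_j(\kappa_NC)-\lambda_j(\kappa_N\tilde C)\big|
\le\frac{\|Y\|_2+\|\tilde Y\|_2}{\sqrt{nN}}\cdot\frac{\|Y-\tilde Y\|_2}{\sqrt{nN}}\to0
\]
in the mean. Hence $\int f\dd\sigma_N\to\int f\dd\sigma$ in probability whenever $f$ is bounded and continuous and $\lambda f(\lambda)$ is Lipschitz. This covers $f=1$ and all smooth $f$ with compact support, which suffices.

For general $a$, choose uniformly bounded continuous functions $a_\eps\ge0$ with compact support in $(0,1)$, such that $\int a_\eps\dd\nu=1$ and $\int(\sqrt a-\sqrt{a_\eps})^2\dd\nu\to0$ as $\eps\to0$. The corresponding weights $w_\eps$ are continuous. Let $Y_\eps$ be the matrix $Y$ for these weights. By (F), the empirical law of the $p_i(T)$ converges to $\nu$ in probability. As $a$ is bounded and $\nu$-almost everywhere continuous,
\begin{equation}\label{eq:approx}
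\frac{\|Y-Y_\eps\|_2^2}{nN}=\frac1n\sum_{i\in S}\big(\sqrt a-\sqrt{a_\eps}\big)^2(p_i(T))\to\int\big(\sqrt a-\sqrt{a_\eps}\big)^2\dd\nu
\end{equation}
in the mean. The coefficients $\psi_k$ for $a_\eps$ converge to those for $a$, and hence so do the limit measures. We apply \eqref{eq:pert} once more, and let first $N\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Again, suppose first that $w$ is continuous. Draw $s$ rows of $\tilde Y$ uniformly \emph{with} replacement, and let $\tilde G$ be their Gram matrix divided by $n$. Expand
\[
(\tilde G^k)_{11}=\sum_{u_2,\dots,u_k}\ \prod_{j=1}^k\tilde G_{u_ju_{j+1}},\qquad u_1=u_{k+1}=1,
\]
and write the $j$th factor as a sum over a site $i_j$. Assign the copy $j^-$ to the draw $u_j$, and the copy $j^+$ to the draw $u_{j+1}$. Grouping the copies by their draws gives a partition $\A\succcurlyeq\Oc_k$, and averaging over the draws gives $D_\A(\tilde\omega)\prod_jw(q_{i_j})^2$. Each such $\A$ arises from $(1+o(1))(\gamma M)^{|\A|-1}$ choices of $u_2,\dots,u_k$, and it has $\ell(\A)=k+1-|\A|$. Since $1/n=\kappa_N/M$, Lemma~\ref{lem:freeze}~(B) yields
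\begin{equation}\label{eq:trees}
\E\big[(\tilde G^k)_{11}\big]\to\sum_{(\A,\Pa)}\gamma^{|\A|-1}\,\psi_\Pa .
\end{equation}
The sum is over all $\A\succcurlyeq\Oc_k$ and all pairings $\Pa\preccurlyeq\A$ with $k+1-|\A|$ loops.

These pairs $(\A,\Pa)$ correspond to the rooted plane trees with $k$ edges. Indeed, take the blocks of $\A$ and the loops of $\Pa$ as $k+1$ vertices. Let each pair of $\Pa$ be an edge between the block and the loop that contain it. Read $j^-$ as a step along its pair from block to loop, and $j^+$ as a step from loop to block. Then $1^-,1^+,\dots,k^-,k^+$ is a closed walk that visits every vertex and uses every edge twice. The graph is connected, hence a tree, and the walk is the contour of a plane tree rooted at the block of $1^-$. Conversely, the contour of a rooted plane tree determines $(\A,\Pa)$: pair the two steps along each edge, and group the steps by their endpoint of even depth. The loops are then the vertices of odd depth, and their lengths are the degrees.

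The weight of a tree in \eqref{eq:trees} is thus a product over its vertices of odd depth, where a vertex of degree $j$ contributes $\gamma^{j-1}\psi_j$. Let $\beta^*(z)$ be the generating function of these weights, with $z$ marking edges. A tree with at least one edge decomposes into the first child of the root, of degree $j$ say, the $j-1$ subtrees above this child, and the remaining tree. Therefore
\[
\beta^*=1+\beta^*\sum_{j\ge1}\gamma^{j-1}\psi_j\,z^j(\beta^*)^{j-1}=1+\frac1\gamma\,\psi(\gamma z\beta^*).
\]
So $\beta^*=\beta$, and the limit in \eqref{eq:trees} is $\beta_k$.

The square of $(\tilde G^k)_{11}$ has the same expansion with $2k$ factors and the constraint $u_{k+1}=1$. This selects the trees whose contour is at the root halfway, that is, pairs of trees with $k$ edges each. The weights multiply, so the second moment tends to $\beta_k^2$. Hence $(\tilde G^k)_{11}\to\beta_k$ in $L^2$. The spectral measure of $\tilde G$ at the first basis vector therefore converges to $\mu$ in probability. By exchangeability, so does the average over all basis vectors, which is the empirical distribution of the eigenvalues.

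It remains to pass to $G$. We have $G=\hat Y\hat Y^\top/n$ with $\hat Y_{ui}=w(\hat p_i)(\hat X_i^u-\hat p_i)$. Couple the draws with and without replacement so that each draw differs with probability at most $s/N$, which tends to zero by \eqref{eq:orders}. Also, $\E[(\hat p_i-p_i(T))^2]\le1/s$. Together with Lemma~\ref{lem:freeze}~(A), this shows that the entries of $\hat Y$ and those of the sampled rows of $\tilde Y$ differ by $o(1)$ in $L^2$, uniformly. By \eqref{eq:pert}, $\E\|G-\tilde G\|_1=o(s)$, and the first assertion follows.

Now let $f(\lambda)=\lambda$ or $f(\lambda)=1/(1+x\lambda)$. Then $\|f(G)-f(\tilde G)\|_1\le\max(1,x)\,\|G-\tilde G\|_1$, by the resolvent identity in the second case. The trace norm bounds the sum of the absolute values of the diagonal entries. Hence
\[
\frac1s\sum_{u=1}^s\E\Big|f(G)_{uu}-\int f\dd\mu\Big|\to0 .
\]
All terms of this sum are equal by exchangeability, and $\beta_1=1$. This gives the second assertion.

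For general $a$, note that the empirical law of the $\hat p_i$ also converges to $\nu$. So \eqref{eq:approx} holds with $\hat Y$, $\hat p$ and $s$ in place of $Y$, $p(T)$ and $N$. The same trace norm estimates then carry both assertions from $a_\eps$ to $a$.
\end{proof}

\section{Applications and examples}\label{sec:appl}

We keep the assumptions of Theorems~\ref{thm:pop} and~\ref{thm:sample}. Except in the last paragraph, the sites are dense. Then $\psi=z\e^{\psi}$, so $-\psi(-z)$ is Lambert's function, and Lagrange inversion gives $\psi_k=k^{k-1}/k!$.

\paragraph{The number of principal components.}
The function
\[
\lambda(\vartheta)=\frac{\sin\vartheta}{\vartheta}\,\e^{\vartheta\cot\vartheta}
\]
decreases from $\e$ to $0$ on $(0,\pi)$. Let $\vartheta(\lambda)$ be its inverse. The same parametrisation occurs in the spectral law of \citet{DH}.

\begin{coro}\label{cor:lambert}
For dense sites, $\sigma$ has the density $\vartheta(\lambda)/\pi$ on $(0,\e)$. For every $\vartheta\in(0,\pi)$,
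\[
\frac1M\,\Big|\Big\{j:\lambda_j(C)>\frac nM\,\lambda(\vartheta)\Big\}\Big|\to\frac\vartheta\pi\,(1-\vartheta\cot\vartheta)\qquad\text{in probability.}
\]
\end{coro}

\begin{proof}
In Cauchy's formula $k^k/k!=\frac1{2\pi\mathrm i}\oint(\e^y/y)^k\,\mathrm dy/y$, deform the contour into the curve $y=\vartheta\cot\vartheta+\mathrm i\vartheta$, $|\vartheta|<\pi$. On this curve, $\arg y=\vartheta$ and $\e^y/y=\lambda(|\vartheta|)$. Taking real parts gives the known identity $\frac1\pi\int_0^\pi\lambda(\vartheta)^k\dd\vartheta=k^k/k!$. Integration by parts then gives
\[
\int_0^{\e}\lambda^{k-1}\,\frac{\vartheta(\lambda)}{\pi}\dd\lambda=\frac{k^{k-1}}{k!},
\]
which identifies $\sigma$. By Theorem~\ref{thm:pop}, the normalised count converges to $\int_{\lambda(\vartheta)}^{\e}x^{-1}\dd\sigma(x)$. This integral and the claimed limit both vanish as $\vartheta\to0$. Both have the derivative $(1-2\vartheta\cot\vartheta+\vartheta^2/\sin^2\vartheta)/\pi$.
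\end{proof}

For $M$ independent, equal segments, $\sigma$ would be the point mass at $1$. The true $\sigma$ has mean $\psi_2=1$, which confirms the value $R/(2\log R)$ of \citet{Goddard}. But it has variance $\frac12$, and its density tends to $1$ at the origin. To explain all but a fraction $\eps$ of the variance therefore takes $(1+o(1))\,M\log(1/\eps)$ components, where first $N\to\infty$ and then $\eps\to0$. Numerically, about $1.4M$ components explain $90\%$, and about $2.6M$ explain $98\%$.

\paragraph{The null law of principal component analysis.}
For dense sites, \eqref{eq:psi} becomes
\begin{equation}\label{eq:lognormal}
\beta-1=z\,\beta\,\e^{\gamma(\beta-1)} .
\end{equation}
Since $\beta(z)=\int(1-z\lambda)^{-1}\dd\mu$, this identity extends by analytic continuation to all real $z<1/\lambda_+$, where $\lambda_+$ is the right end of the support of $\mu$. It says that $\mu$ has the $S$-transform $y\mapsto\e^{-\gamma y}$. So $\mu$ is the \emph{free log-normal law}, that is, the law of the free positive multiplicative Brownian motion at time $\gamma$, scaled to have mean one. Its density is described by \citet{Biane} and \citet{Zhong}.

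\begin{coro}\label{cor:pca}
For dense sites,
\[
\int\lambda^k\dd\mu=\frac1k\sum_{j=0}^{k-1}\binom k{j+1}\frac{(k\gamma)^j}{j!},\qquad k\ge1 .
\]
The measure $\mu$ is not a Marchenko--Pastur law. With probability tending to one, a fraction of the eigenvalues of $G$ that is bounded away from zero exceeds $(1+\sqrt\gamma)^2$, the right end of the Marchenko--Pastur law with the same mean and variance as $\mu$.
\end{coro}

\begin{proof}
The moments follow from \eqref{eq:lognormal} by Lagrange inversion. The first three are $1$, $1+\gamma$ and $1+3\gamma+\frac32\gamma^2$. The Marchenko--Pastur law with the same first two moments has third moment $1+3\gamma+\gamma^2$. For $0<z<1/\lambda_+$, the number $y=\beta(z)-1$ is positive and satisfies $1/z=(1+y)\e^{\gamma y}/y$. Hence
\[
\lambda_+\ge\min_{y>0}\frac{(1+y)\,\e^{\gamma y}}{y}>\min_{y>0}\frac{(1+y)(1+\gamma y)}{y}=(1+\sqrt\gamma)^2,
\]
and the last claim follows from Theorem~\ref{thm:sample}.
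\end{proof}

Thus a randomly mating population produces a number of eigenvalues beyond this edge that is proportional to the sample size. Such eigenvalues are not by themselves evidence of population structure.

\paragraph{Genomic prediction.}
Consider the standard additive model. Each site has an independent normal effect with mean $0$ and variance $h^2/n$, where $0<h^2<1$. The genetic value $U_u$ of the sampled individual $u$ is the sum of these effects, weighted by the standardised alleles $\hat Y_{ui}$. Its phenotype $U_u^*$ is $U_u$ plus independent centred normal noise of variance $1-h^2$. Given the types, $U$ thus has the covariance matrix $h^2G$. The squared accuracy of the best predictor of $U_1$ from the phenotypes of the other individuals is
\[
\eta_N=1-\frac{\Var(U_1\mid G,U_2^*,\dots,U_s^*)}{\Var(U_1\mid G)} .
\]

\begin{coro}\label{cor:pred}
For dense sites, $\eta_N$ converges in probability to the unique solution $\eta\in(0,1)$ of
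\begin{equation}\label{eq:pred}
-\log(1-\eta)=\gamma h^2\,\frac{1-\eta}{1-h^2\eta}.
\end{equation}
\end{coro}

\begin{proof}
Let $x=h^2/(1-h^2)$. Given $G$, the phenotypes are normal with covariance matrix $(1-h^2)(1+xG)$. Computing the conditional variance of $U_1^*$ in two ways gives
\[
h^2G_{11}(1-\eta_N)+1-h^2=\frac{1-h^2}{((1+xG)^{-1})_{11}} .
\]
By Theorem~\ref{thm:sample}, $\eta_N$ converges to the number $\eta$ with $\beta(-x)=(1-h^2)/(1-h^2\eta)$. Then
\[
1-\beta(-x)=\frac{h^2(1-\eta)}{1-h^2\eta},\qquad x\,\beta(-x)=\frac{h^2}{1-h^2\eta}.
\]
So \eqref{eq:lognormal} at $z=-x$ reads $1-\eta=\e^{-\gamma(1-\beta(-x))}$. This gives \eqref{eq:pred}, and $0<\eta<1$ because $\beta(-x)<1$. The left-hand side of \eqref{eq:pred} increases in $\eta$ and the right-hand side decreases, so the solution is unique.
\end{proof}

The formula of \citet{DVW} for $M$ independent segments, in the version that allows for the reduced residual variance, is $\eta=\gamma h^2/(\gamma h^2+1-h^2\eta)$. This is \eqref{eq:pred} with $\eta$ in place of $-\log(1-\eta)$. The two agree to first order for small samples. For a target value $\eta$, however, the classical formula underestimates the required sample size by the factor $-\log(1-\eta)/\eta$, whatever the heritability. This factor is about $1.39$ for $\eta=0.5$ and $2.56$ for $\eta=0.9$. It is unbounded as $\eta\to1$, so no other choice of $M$ removes it.

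\paragraph{Sparse sites.}
Finally, let $\kappa>0$, and let $C$ be the correlation matrix of the polymorphic sites of a population in equilibrium. Then $a=1$ holds $\nu$-almost everywhere, and $\varphi(z)=z/(1-\kappa z)$. By Theorem~\ref{thm:pop}, the ordinary empirical distribution of the eigenvalues of $C$ converges to a law with moments $\psi_k/\kappa^{k-1}$, $k\ge1$. Its generating function $1+\kappa\psi(z/\kappa)$ solves \eqref{eq:lognormal} with $\gamma=1/\kappa$. So $\gamma M$ equally spaced sites, observed in all individuals, have the same free log-normal spectrum as $\gamma M$ individuals observed at dense sites.

\section{Conclusion}

The individual disequilibria in a finite population are random, but on a long chromosome their spectrum is deterministic. We have computed it for the population and for a sample, in and out of equilibrium. The explicit answer comes from a separation of scales. Each order of magnitude of distance contributes equally to the squared correlations. At each scale, one resampling event followed by one crossover cuts a loop of sites in two, and all other transitions are negligible. Accumulating these cuts over all scales gives the equation $\psi=\varphi(z\e^\psi)$.

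The results have three limitations. First, the large parameter is $\log R$ and we give no rate of convergence, so the corrections may be appreciable for real populations. Second, the theorems describe the bulk of the spectrum and say nothing about a vanishing fraction of outliers, such as those caused by close relatives in a sample. Third, the number of chromosomes is bounded. When it is comparable to $\log N$, we expect the pedigree to contribute at the same order as linkage, and the limit law in that regime remains to be found.

\end{document}
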